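\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\git}{/\!\!/}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\mov}{\mathrm{mov}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\CT}{CT}
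\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}

\title[Volumes of singular hyper-K\"ahler quotients]{Equivariant volumes of singular hyper-K\"ahler quotients and chains of stabilizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the equivariant volume of the hyper-K\"ahler quotient of any quaternionic representation of any compact Lie group, at any central level of the real moment map. The answer is a finite sum of explicit iterated residues, indexed by chains of stabilizer subgroups. Its first term is the residue of Martens. The other terms remove the contributions of non-free strata whose dimension is at least the expected one. No flatness, reducedness or regularity is assumed, and the volume of every orbit type stratum is obtained.
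\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the equivariant volume of a hyper-K\"ahler quotient of a vector space, with no restriction on its singularities. Let $K$ be a compact Lie group, possibly disconnected, with complexification $G$. Let $V$ be a quaternionic unitary representation of $K$, and let $\zeta\in(\mathfrak{k}^*)^K$. The quotient is
$$X=\bigl(\mu_{\R}^{-1}(\zeta)\cap\mu_{\C}^{-1}(0)\bigr)/K .$$
The points with finite stabilizer form an orbifold $X^\circ\subset X$, possibly empty, of complex dimension
$$d=\dim V-2\dim G .$$
Let $T$ be a torus of complex linear isometries of $V$ that commute with $K$ and rescale the complex symplectic form by a weight $\hbar$. After enlarging $T$ we may assume that it contains the unit scalars. We study
\begin{equation}\label{vol}
\vol(X^\circ)=\int_{X^\circ}e^{-\langle\mu_T,\xi\rangle}\frac{\omega^d}{(2\pi)^d\,d!}
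\end{equation}
on the cone of those $\xi\in\mathfrak{t}$ on which all weights of $V$ are positive. Each point counts with the inverse order of its stabilizer. The normalization gives a line of weight $\rho$ the volume $1/\rho$.

For connected $K$ and $\zeta=0$, the main theorem of Martens \cite{M} identifies the volume of the quotient with
\begin{equation}\label{martens}
I=\frac{1}{|W_G|}\Res\frac{e^{\zeta}\prod_{\alpha\neq0}\alpha\ \prod_{\alpha}(\hbar-\alpha)}{\prod_\rho\rho}.
\end{equation}
Here $\alpha$ runs over the weights of $\fg$ and $\rho$ over the weights of $G\times T$ on $V$. We have adjusted the constants to our normalization, and we read the residue in the coordinate-free form of section \ref{sec:res}. Such integrals go back to Moore, Nekrasov and Shatashvili \cite{MNS}, and for ADHM spaces they give the formulas of Nekrasov and Shadchin \cite{NS}.

The derivation in \cite{M} treats $\mu_\C$ as a sufficiently general section of a vector bundle, and the formula fails without a hypothesis of this kind. For $SU(2)$ acting on $\C^2\otimes\C^3$ the quotient is a point, but $I=4$. For $SU(3)$ acting on the cotangent bundle of the space of $3\times3$ matrices, $X^\circ$ is non-empty and $I$ takes negative values.

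Later work also keeps hypotheses on the moment map. Hausel and Proudfoot \cite{HP} and Szil\'agyi \cite{Sz} treat regular levels. Choy \cite{C1,C2} studies the flatness of the ADHM moment maps, and finds the non-reduced components that occur for $SO(3)$. In physics the presence of components with infinite generic stabilizer is called incomplete Higgsing, and it is a recognized obstacle to such calculations \cite{BDGHZ}.

We prove that for all $K$, $V$, $T$ and $\zeta$,
\begin{equation}\label{intro}
\vol(X^\circ)=\sum_{1\subsetneq H_1\subsetneq\dots\subsetneq H_k}(-1)^k\,
\cR_{\Delta_{k+1}}\CT_{t_k}\cR_{\Delta_k}\cdots\CT_{t_1}\cR_{\Delta_1}\bigl(e^\zeta\Phi\bigr)
\end{equation}
(theorem \ref{main}). The sum is over chains of connected stabilizers, up to conjugacy. The rational function $\Phi$ is obtained from the one in \eqref{martens} by shifting its linear factors by new variables $t_1,\dots,t_k$. Each $\cR$ is an average of Jeffrey--Kirwan residues, and $\CT_t$ is the constant term at $t=\infty$. The empty chain contributes $I$.

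It follows that $I=\vol(X^\circ)$ as soon as the strata with infinite stabilizer have dimension less than $d$. If $\dim X\le d$, then $I$ is the sum of the volumes of the strata of dimension $d$, with explicit multiplicities (corollary \ref{single}). If $\zeta=0$ and $\dim X\neq d$, then $I$ cannot be the volume of $X$, because the two have different degrees of homogeneity. In every case \eqref{intro} determines the volume of each orbit type stratum, and so of each component of $X$, whatever its dimension (theorem \ref{strata}).

The proof uses Kirwan's partial desingularization \cite{Ki}. This was combined with residue formulas for singular GIT quotients in \cite{JKKW}, and applied to zero levels of quadratic moment maps by O'Grady \cite{OG}. Our modification of the bundle of equations is a variant of the blow-up bundle of Kiem, Li and Savvas \cite{KLS}. Each blow-up changes the integral by an integral over a family of symplectic cuts \cite{Le} of the kind used in \cite{M}, and this is the source of the constant terms. The recursion that organizes these changes is modelled on Bogoliubov's recursion for counterterms in renormalization theory.

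\subsection{Organization}
Section \ref{sec:two} defines the residues and interprets them as integrals. In section \ref{sec:three} we resolve the zero level of $\mu_\C$. The volume formula is proved in section \ref{sec:four}. Section \ref{sec:five} applies it to a quotient with a component of excess dimension and to instantons. The comparison of the improper integral \eqref{vol} with a cohomological one is in appendix \ref{app}.

\subsection{Notation}
Dimensions are complex, and cohomology has complex coefficients. We also write $T$ for the complexified torus. For reductive groups $\Delta$ and $H\subset G$ we use:
$$\begin{array}{cl}
W_\Delta & N_\Delta(A)/A,\text{ where $A$ is a maximal torus of $\Delta$}\\
\varpi_\Delta & \text{the product of all roots of }\Delta\\
\Gamma_H & N_G(H)/H\\
S^H,\ S^{\mov} & \text{the $H$-fixed part of an $H$-module $S$, and its complement}\\
S[t] & \text{$S$ tensored with a line of first Chern class $t$}\\
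e(S) & \text{the equivariant Euler class}\\
\CT_t & \text{the coefficient of $t^0$ in the expansion at $t=\infty$.}
\end{array}$$
Using the trace form of a faithful representation of $G$, we identify the Lie algebra of $\Gamma_H$ with the orthogonal complement of $\fh$ in that of $N_G(H)$. The corresponding connected subgroup $\widetilde\Gamma_H$ commutes with $H$ and is a finite cover of $\Gamma_H^\circ$.

\section{Residues and symplectic cuts}\label{sec:two}

\subsection{Stabilizers}\label{sec:stab}
Let $V^{ss}$ be the $\zeta$-semistable locus. If $\zeta$ is irrational, this is also the semistable locus of a nearby rational character. By the Kempf--Ness theorem \cite{King}, $X=(\mu_\C^{-1}(0)\cap V^{ss})\git G$, and $X^\circ$ is the quotient of the stable locus. The identity component of the stabilizer of a point with closed orbit in $V^{ss}$ is reductive, and $\zeta$ vanishes on its Lie algebra.

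Fix a set $\cH$ of connected reductive subgroups of $G$ on whose Lie algebras $\zeta$ vanishes. We require that $\cH$ be a finite union of conjugacy classes, and that it contain $1$ and the connected stabilizers of all closed orbits in $\mu_\C^{-1}(0)\cap V^{ss}$. It may contain other groups, so the strata of $X$ need not be known exactly.

We use three standard facts. Here $M$ is a smooth $G$-variety with a good quotient, and $H$ is reductive.
\begin{itemize}
\item[(L1)] Suppose $Gz\subset M$ is closed. The stabilizer of a point near $z$, or of a point whose orbit closure contains $z$, is conjugate into $G_z$. The $G_z^\circ$-fixed points near $z$ have closed orbits \cite{Lu1}.
\item[(L2)] The map $M^H\git\Gamma_H\to M\git G$ is finite \cite{Lu2}.
\item[(L3)] The $H$-fixed locus of a homogeneous $G$-variety is a finite union of open and closed $N_G(H)$-orbits. (Its tangent spaces are the images of $\fg^H$.)
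\end{itemize}
By (L3) for $G/R$, the members of $\cH$ inside a given $R\in\cH$ form finitely many $R$-conjugacy classes.

\subsection{The residue}\label{sec:res}
On an orbifold with a torus action whose fixed locus is compact, integrals of equivariant classes are defined by the localization formula. They are compatible with proper push-forward.

Let $A$ be a torus, and let $\ell_j=\rho_j+a_j$, $1\le j\le n$, be affine functions on $\fa$ whose linear parts $\rho_j$ are weights. Let $\theta\in\fa_\R^*$ lie in no proper subspace spanned by some of the $\rho_j$. For an entire function $f$ and generic $a_j$ put
\begin{equation}\label{jk}
\Res^\theta_A\frac{f}{\prod_j\ell_j}=\sum_\beta\frac{1}{|\det\beta|}\,\frac{f(x_\beta)}{\prod_{j\notin\beta}\ell_j(x_\beta)} .
\end{equation}
The sum is over the sets $\beta$ for which $(\rho_j)_{j\in\beta}$ is a basis whose positive cone contains $\theta$. The point $x_\beta$ is the common zero of these $\ell_j$, and the determinant is taken in the weight lattice. This is the Jeffrey--Kirwan residue \cite{JK,BV}, summed over all poles. In rank one, with $\theta>0$, it collects the poles of the factors with positive coefficient, as in \cite{M}. Cancelling a factor $\ell_j$ against the numerator does not change it.

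The right side of \eqref{jk} is the localization formula for the integral of $f$ over the toric orbifold $\C^n\git_\theta A$. This orbifold is proper over the affine quotient $\C^n\git A$. Hence the only denominators that survive in \eqref{jk} are weights $\sum n_ja_j$ of non-constant invariant monomials, with $n_j\ge0$. We may therefore specialize the $a_j$ to any linear forms that can be made simultaneously positive. Moreover,
\begin{equation}\label{poly}
\CT_t\Res^\theta_A\frac{f}{\prod_j(\ell_j+t)}\quad\text{is polynomial in the remaining variables if $f$ is.}
\end{equation}

For each conjugacy class in $\cH$, choose a maximal torus $\hat A\subset\Gamma_H$ and a real covector $\theta_H$ on its Lie algebra. We transport its Weyl orbit by conjugation to all maximal tori and all conjugates of $H$. Let $\Delta\subset\Gamma_H$ be reductive, with maximal torus $A\subset\hat A$. For small $\epsilon>0$ put
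\begin{equation}\label{R}
\cR_\Delta=\frac{1}{|W_\Delta|\,|W_{\Gamma_H}|}\sum_{w\in W_{\Gamma_H}}\Res_A^{(\zeta+\epsilon w\theta_H)|_\fa}.
\end{equation}
We take $\theta_H$ outside a finite union of hyperplanes, so that all residues below are defined. On Weyl invariant expressions the terms of $\cR_G$ are all equal, and this is the meaning of \eqref{martens}.

\subsection{Integration over singular quotients}
Let $B$ be a Borel subgroup of $\Gamma_H^\circ$ and put $\cB=\Gamma_H/B$. This projective variety has Euler characteristic $|W_{\Gamma_H}|$. Since \eqref{R} is locally constant in $\theta_H$, we may take $\theta_H$ regular and integral. We polarize $\cB$ so that the stability parameters at its $\hat A$-fixed points are the $w\theta_H$.

Let $\Delta\subset\Gamma_H$ act on a smooth variety $Y$ with a good quotient. Let $(Y\times\cB)^{ss}$ be the semistable locus, defined by invariant sections locally over $Y\git\Delta$. Its formation commutes with passing to closed invariant subvarieties of $Y$.

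A maximal torus of $\Delta$ has finitely many stabilizers on $Y\times\cB$. Suppose that no $w\theta_H$ vanishes on the Lie algebra of an infinite one. Then no circle fixes a semistable point, so $[(Y\times\cB)^{ss}/\Delta]$ is an orbifold, proper over $Y\git\Delta$. Only finitely many $Y$ will occur, and they do not depend on $\theta_H$, so we assume this throughout. Given a commuting torus action with compact fixed locus on this orbifold, we put
$$\langle\gamma\rangle_{Y/\Delta}=\frac{1}{|W_{\Gamma_H}|}\int_{[(Y\times\cB)^{ss}/\Delta]}\gamma\,e(T\cB).$$
If all points of $Y$ are stable, this is $\int_{[Y/\Delta]}\gamma$.

For a representation $U$ of $\Delta$, the semistable locus $\PP(U\oplus\C)^{ss}$ consists of $U$ and of those points at infinity that are not in the null cone.

\begin{lemma}\label{cut}
Let $U$ be a representation of $\Delta$. Let a torus $T'$ act linearly on $U$, and through $\Gamma_H$ on $\cB$, commuting with $\Delta$. Let a further circle, with parameter $t$, scale $U$. For $\gamma(t)\in H^*_{\Delta\times T'}(\mathrm{pt})[t]$ put
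$$F(t)=\cR_\Delta\frac{e^\zeta\,\varpi_\Delta\,\gamma(t)}{e(U[t])}.$$
\begin{itemize}
\item[(a)] If $U^{ss}$ is the $\zeta$-semistable locus, then $\langle e^\zeta\gamma(t)\rangle_{U^{ss}/\Delta}=F(t)$.
\item[(b)] If $\zeta$ vanishes on the Lie algebra of $\Delta$ and $\eta=c_1\cO(1)$, then in $H^*_{T'}(\mathrm{pt})$
$$\langle\gamma(\eta)\rangle_{\PP(U\oplus\C)^{ss}/\Delta}=\CT_tF(t).$$
\end{itemize}
\end{lemma}

\begin{proof}
(a) The orbifold is the symplectic reduction of $U\times\cB$ at $\zeta$, with the form on $\cB$ scaled by $\epsilon$. Martin's formula \cite{Mar} says that the integral of a class over it is $|W_\Delta|^{-1}$ times the integral of its product with $\varpi_\Delta$ over the reduction by $A$. As in \cite{HP}, the proof applies to localized integrals. Indeed, the level set for $\Delta$, divided by the compact torus, is a bundle of flag manifolds over the first reduction. It is also the transverse zero set, in the second reduction, of a section of the sum of the negative root line bundles. The formula follows by pushing forward along these two proper maps.

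The torus $A\times T'$ acts on $\cB$ through a maximal torus of $\Gamma_H$. For that torus, $e(T\cB)$ is the sum of the classes of the $|W_{\Gamma_H}|$ fixed points. The fixed point indexed by $w$ contributes an integral over the toric orbifold $U\git_{\zeta+\epsilon w\theta_H}A$, which is given by \eqref{jk}.

(b) Here the orbifold is compact: it is the symplectic cut of the one in (a). Let the circle act on $U\oplus\C$ with weights $0$ and $-1$. The integral becomes a polynomial $p(t)$, and we want $p(0)$. On the open part $\eta=t$, so by (a) the fixed points there contribute $F(t)$. The divisor at infinity is fixed, the class $\eta$ has circle weight zero on it, and its normal bundle has Euler class $\eta-t$. Its contribution is therefore $O(1/t)$, and $p(0)=\CT_tF$.
\end{proof}

\subsection{Basic example}\label{basic}
Let $SU(2)$ act on $\C^2\otimes\C^n$, and let $T$ be the scalars, with weight $h$. Then
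$$I=\frac12\Res_{x=-h}\frac{-4x^2\cdot2h\,(4h^2-4x^2)}{(h^2-x^2)^n}.$$
For $n=2,3,4$ this is $-8h^2$, $4$ and $h^{-2}$. In the first two cases $X$ is a point and $X^\circ$ is empty. In the third, $X$ consists of two copies of $\C^2/\{\pm1\}$, of total volume $h^{-2}$. In each case $\vol(X^\circ)=I(h)-\CT_tI(h+t)$, which is \eqref{intro} for $\cH=\{1,G\}$. In general such a subtraction is needed along every stratum, and the subtractions are nested.

\section{Resolving the zero level of the complex moment map}\label{sec:three}

\subsection{Admissible data}
We first isolate the properties of $\mu_\C$ that survive blowing up.

\begin{definition}
An \emph{admissible datum} consists of the following.
\begin{itemize}
\item[(i)] A smooth $G\times T$-variety $M$ over $V^{ss}$, with a good quotient $M\git G$ that is projective over $V^{ss}\git G$; an equivariant vector bundle $E$ and line bundle $L$ on $M$; and an invariant section $s$ of $E$, with zero locus $Z$.
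\item[(ii)] For each connected reductive $H\subset G$, a $T$-equivariant surjection $\sigma_H\colon E\to L\otimes\fh^*$ over $M^H$ with $\sigma_H(s)=0$. These maps are compatible with the action of $G$ and with restriction to subgroups, and $H$ acts trivially on $L|_{M^H}$.
\end{itemize}
They are subject to the following condition.
\begin{itemize}
\item[(iii)] Let $z\in Z$ have a closed orbit and put $H=G_z^\circ$. Then $\im ds_z=\ker\sigma_H$. The quadratic term of $s$, a map $\ker ds_z\to\coker ds_z\cong\fh^*$, induces on
$$S_z=(\ker ds_z/\fg z)^{\mov}$$
the moment map of an $H$-invariant symplectic form.
\end{itemize}
We write $\St(M)$ for the set of groups $H$ that occur in (iii). On $M^H$ the section $s$ takes values in the bundle $E_H=(\ker\sigma_H)^H$.
\end{definition}

The \emph{linear datum} is given by $M=V^{ss}$, $L=\C_\hbar$, $E=L\otimes\fg^*$ and $s=\mu_\C$, with $\sigma_H$ the restriction map. It satisfies (iii). Indeed, $d\mu_\C$ at $z$ has kernel $(\fg z)^\perp$, its image is the annihilator of $\fh$, and the quadratic term is the moment map of $H$ on the symplectic space $(\fg z)^\perp/\fg z$.

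\subsection{The blow-up}\label{sec:blow}
Suppose that $\St(M)$ has a non-trivial member, and choose one, $R$, of maximal dimension. By (L1), every point of $Z$ whose stabilizer has dimension at least $\dim R$ has a closed orbit, and $G_z^\circ=R$ for $z\in Z^R$. By (iii), $Z^R$ is the transverse zero locus of $s$ in $E_R$, so it is smooth. The slice theorem then shows, as in \cite{Ki}, that
$$C=GZ^R\cong G\times_{N_G(R)}Z^R$$
is a smooth closed subvariety of $M$. Let $\nu$ be its normal bundle. Along $C$ the map $ds$ has constant rank, and we let $Q$ be its image. There are exact sequences of bundles on $C$,
$$0\to S\to\nu\to Q\to0,\qquad 0\to Q\to E\to O\to0 .$$
Over $Z^R$ we have $O=L\otimes\fr^*$. Since $T_zC=\fg z+(\ker ds_z)^R$, the fibre of $S$ at $z\in Z^R$ is $S_z$. We write $q\colon S\to O$ for the quadratic term of $s$.

We use the semistable part of a blow-up \cite{Ki,Re,ER}. If the centre has ideal $\mathcal I$ and $\pi$ is the good quotient, this is the open set where some invariant local section of $\pi_*\mathcal I^n$, $n>0$, generates $\cO(n)$. It has the good quotient $\operatorname{Proj}\bigoplus_n(\pi_*\mathcal I^n)^G$, and it is compatible with strict transforms. Off the exceptional divisor it is the complement of the $\pi$-saturation of the centre. Over a point $z$ of the centre with closed orbit, it is the semistable locus of $G_z$ in the projectivized normal space.

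Let $\cM$ be the semistable part of the blow-up of $M\times\PP^1$ along $C\times0$, where $G\times T$ acts trivially on $\PP^1$. Its fibre over $\infty$ is $M$. Its fibre over $0$ is the reduced divisor $M'+P$. Here $M'$ is the semistable part of the blow-up of $M$ along $C$, and
$$P=\PP(\nu\oplus\C)^{ss}.$$
The exceptional divisor of $M'$ is $D=M'\cap P$. A power of $\cO(1)=\cO(-P)$ is locally generated by invariant sections, so a connected group that fixes a point acts trivially on the fibre of $\cO(1)$ there. In particular each $\cM^H$ is transverse to $P$ and to $M'$.

On $\cM$ define
$$\cE=\ker\bigl(E(-P)\to O(-P)|_P\bigr),\qquad\cL=L(-2P).$$
Locally we can extend a splitting $E|_C=Q\oplus O$ to a neighbourhood, and then $\cE=Q(-P)\oplus O(-2P)$. The two components of $s$ vanish along $C$ to order at least one and at least two. Hence $s$ defines a section of $\cE$, which we still call $s$. On $P$ we have
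\begin{equation}\label{EP}
0\to O(2)\to\cE|_P\to Q(1)\to0 .
\end{equation}
At the point $[n:a]$ the image of $s$ in $Q(1)$ is $ds(n)$. Where this vanishes, $n$ lies in $S$ and $s=q(n)\in O(2)$.

On $\cM^H$ the map $\sigma_H$ gives $\cE\to L(-P)\otimes\fh^*$. This vanishes on $P^H$, because $\sigma_H$ kills $Q$ over $C^H$ by (ii) and (iii). We thus obtain a map
$$\sigma_H\colon\cE\to\cL\otimes\fh^*$$
that kills $s$. It is surjective, since over $Z^R$ its restriction to $O(2)=\cL\otimes\fr^*$ is induced by $\fh\subset\fr$. Restriction to $M'$ gives a datum satisfying (i) and (ii). We denote its section by $s'$ and its zero locus by $Z'$.

\begin{lemma}\label{step}
The datum on $M'$ is admissible, and $\St(M')$ is $\St(M)$ with the conjugates of $R$ removed. For each $H\in\St(M')$, the points of $Z$ with closed orbit and connected stabilizer $H$ form a dense open subset of the corresponding locus in $Z'$.
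\end{lemma}

\begin{proof}
The set $M'\setminus D$ is the saturated open subset $M\setminus\pi^{-1}\pi(C)$ of $M$, and the two data agree on it. So let $z'\in Z'\cap D$ have a closed orbit. We may assume $z'=[w]$, with $z\in Z^R$, $w\in S_z$ and $q(w)=0$. Choose a homogeneous $R$-invariant $f$ of positive degree with $f(w)=1$. The map from $\{f=1\}$ to $\{f\ne0\}\subset\PP(S_z)$ is finite. Hence $Rw$ is closed, and $H=G_{z'}^\circ$ equals $R_w^\circ$.

Let $F=\PP(\nu_z)^{ss}$ and $J=ds'(T_{z'}F)$. By \eqref{EP}, $J$ surjects onto $Q(1)$. It meets $O(2)$ in the image of $dq_w$, which is the annihilator of $\fh$ because $q$ is a moment map. Therefore
\begin{equation}\label{J}
\cE_{z'}/J\cong\fh^*\quad\text{as $H$-modules.}
\end{equation}
By (ii) we have $J^H\subset\cE_H$, and by \eqref{J} these spaces have the same dimension. So $s'$ is a transverse section of $\cE_H$ at $z'$, even after restriction to $D^H$. It follows that $(Z')^H$ is smooth at $z'$ and transverse to $D$.

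Thus $z'$ is a limit of points of $(Z')^H\setminus D$. By (L1) these have closed orbits and connected stabilizer $H$. This proves the statements about $\St(M')$ and density. At those points $\sigma_H\circ ds'=0$, and by continuity the same holds at $z'$. Hence $J\subset\im ds'\subset\ker\sigma_H$, and \eqref{J} forces equality.

Finally, $H$ acts trivially on the normal line of $D$ and on $T_zC/\fg z$. So the moving part of $T_{z'}M'$ lies in $\fg z'+T_{z'}F$. Since $\fg z'\cap T_{z'}F=\fr z'$, we obtain
$$S_{z'}=\bigl((\fr w)^\perp/\fr w\bigr)^{\mov},$$
with the symplectic complement taken in $S_z$. The quadratic term of $s'$ on this space can be computed on $\PP(S_z)$, where $s'=q$. It is the $\fh^*$-component of $q$, which is the moment map of $H$.
\end{proof}

\subsection{The resolved quotient}
Start with the linear datum and repeat the blow-up. After finitely many steps we reach a datum $\widetilde M$ with $\St(\widetilde M)\subset\{1\}$. All points of its zero locus $\widetilde Z$ are stable, and by (iii) the section is transverse. So $\widetilde X=[\widetilde Z/G]$ is an orbifold. It is proper over $V^{ss}\git G$ and contains $X^\circ$ as a dense open subset.

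The K\"ahler form of $X^\circ$ need not extend smoothly to $\widetilde X$, so the next statement needs more than the Duistermaat--Heckman theorem. Its proof is in appendix \ref{app}.

\begin{proposition}\label{analytic}
Let $\widetilde Z$ be a smooth $G\times T$-variety over $V^{ss}$ such that $[\widetilde Z/G]$ is an orbifold, projective over $V^{ss}\git G$. Suppose that a dense invariant Zariski open subset of it maps isomorphically to an open suborbifold $X'\subset X^\circ$. Then the integral $\vol(X')$ converges, and it equals $\int_{[\widetilde Z/G]}e^\zeta$.
\end{proposition}

\section{The volume of a general linear quotient}\label{sec:four}

The integral $\langle e^\zeta e(E)\rangle_{M/G}$ equals $I$ for the linear datum and $\vol(X^\circ)$ for $\widetilde M$. We now add terms to it that make it invariant under blowing up.

\subsection{Counterterms}
Let $R\in\cH$. On a space with trivial $R$-action, consider a line bundle $L$ with trivial $R$-action and a virtual $R$-equivariant bundle
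$$S=\sum_UU\otimes\mathcal S_U .$$
Here $U$ runs over non-trivial irreducible representations of $R$, and each $\mathcal S_U$ is a difference of two vector bundles. For $H\in\cH$ with $H\subset R$, let $\Delta=N_R(H)/H\subset\Gamma_H$, with Lie algebra $\fd=(\fr/\fh)^H$. Put
$$\partial_H^tS=\bigl(S[t]-\fr/\fh-L[2t]\otimes(\fr/\fh)^*\bigr)^{\mov},$$
where the moving part is taken with respect to $H$.

\begin{definition}
The classes $C_R(S,L)$ are defined by $C_1=1$ and, for $R\ne1$, by
\begin{equation}\label{rec}
\sum_{H\subset R}\CT_t\,\cR_\Delta\left(\frac{\varpi_\Delta\;e(L[2t]\otimes\fd^*)}{e(S^H[t])}\;C_H\bigl(\partial^t_HS,L[2t]\bigr)\right)=0 .
\end{equation}
The sum is over the $R$-conjugacy classes of members of $\cH$ in $R$. The term $H=R$ is $C_R(S,L)$ itself, so \eqref{rec} is a recursion.
\end{definition}

We read \eqref{rec} in terms of the Chern roots of the two halves of each $\mathcal S_U$. By \eqref{poly} and induction, $C_R$ is a polynomial in these roots and in $c_1(L)$. It is symmetric in the roots of each half, and it is unchanged when a common summand of the two halves is cancelled. It is therefore a characteristic class of the pair $(S,L)$. The same induction shows that it is homogeneous, with
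\begin{equation}\label{deg}
\deg C_R(S,L)=2\dim R-\rk S .
\end{equation}
In particular it vanishes if this number is negative.

Suppose that $S$ and $L$ are $N_G(R)\times T$-equivariant. Then $C_R(S,L)$ is defined in $\widetilde\Gamma_R\times T$-equivariant cohomology. All our choices are invariant under conjugation, so it is a $\Gamma_R\times T$-equivariant class.

For an admissible datum, define on $M^H$ the virtual bundle
$$S_H=(TM-\fg/\fh-\ker\sigma_H)^{\mov},$$
and put
\begin{equation}\label{Lambda}
\Lambda(M)=\sum_{(H)\subset\cH}\bigl\langle e^\zeta\,e(E_H)\,C_H(S_H,L)\bigr\rangle_{M^H/\Gamma_H}.
\end{equation}
The sum is over $G$-conjugacy classes. By (L2) the orbifolds involved are proper over $V\git G$. The only $T$-fixed point of $V\git G$ is the vertex, so the integrals are defined.

\begin{proposition}\label{inv}
If $\St(M)\subset\cH$, then $\Lambda(M')=\Lambda(M)$ for the blow-up of section \ref{sec:blow}.
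\end{proposition}

\begin{proof}
Define $S_H$ on $\cM^H$ by the same formula. The normal bundles of $M$ and $M'$ in $\cM$ have no moving part, so it restricts to the bundles $S_H$ of $M$ and $M'$. On $[(\cM^H\times\cB)^{ss}/\Gamma_H]$ the fibres over $0$ and $\infty$ have the same $T$-equivariant class. Hence
\begin{equation}\label{diff}
\Lambda(M)-\Lambda(M')=\sum_{(H)}\bigl\langle e^\zeta\,e(\cE_H)\,C_H(S_H,\cL)\bigr\rangle_{P^H/\Gamma_H}.
\end{equation}
We will write the right side as an integral over $[Z^R/\Gamma_R]$.

\emph{The fibration.} The variety $P^H$ maps to $(G/N_G(R))^H$. By (L3), the sum \eqref{diff} splits into terms indexed by the $N_G(R)$-conjugacy classes of members $H\subset R$ of $\cH$. The term of $H$ is an integral over
$$P_0=P\cap\PP(\nu^H\oplus\C)|_{Z^R}$$
for the group $(N_G(H)\cap N_G(R))/H$. This group is an extension, by $\Delta=N_R(H)/H$, of a subgroup of $\Gamma_R$. The index of that subgroup is the number of $R$-conjugacy classes in the $N_G(R)$-conjugacy class of $H$.

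The orbits of this group in $Z^R$ are closed, and their stabilizers are finite extensions of $\Delta$. So semistability in $P_0\times\cB$ is semistability for $\Delta$ in each fibre over $Z^R$. The class $e^\zeta$ comes from the base, because $\zeta$ vanishes on $\fr$. It follows that
$$\Lambda(M)-\Lambda(M')=\int_{[Z^R/\Gamma_R]}e^\zeta\sum_{H\subset R}\phi_H .$$
The sum is now over $R$-conjugacy classes, and $\phi_H$ is obtained by applying $\langle\ \rangle_{\,\cdot\,/\Delta}$ to $e(\cE_H)C_H(S_H,\cL)$ along the fibres of $P_0\to Z^R$.

\emph{The integrand.} Put $\eta=c_1\cO(1)$, so that $\cL=L[2\eta]$. By \eqref{EP},
$$e(\cE_H)=e(Q^H[\eta])\;e(L[2\eta]\otimes\fd^*).$$
The first factor is the class of the subvariety $P\cap\PP(S^H\oplus\C)$ of $P_0$. By (L2), the fibres of this subvariety are the semistable loci $\PP(S_z^H\oplus\C)^{ss}$ for $\Delta$. Up to bundles with trivial $H$-action, the Euler sequence and \eqref{EP} give on $P_0$
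$$T\cM=\fg/\fr+S[\eta]+Q[\eta],\qquad\ker\sigma_H=Q[\eta]+L[2\eta]\otimes(\fr/\fh)^* .$$
Hence $S_H=\partial_H^\eta S$.

\emph{The fibre integral.} Pass from $\Gamma_R$ to a maximal torus of $\widetilde\Gamma_R$, and split the bundles $\mathcal S_U$ into line bundles. Both steps are injective on cohomology. The structure group of the fibration becomes a torus $T'$, which acts on $S_z$, $L_z$ and $\cB$ and commutes with $\Delta$. Lemma \ref{cut}(b), with $U=S_z^H$, now shows that $\phi_H$ is the term of $H$ in \eqref{rec}. Since $R\neq1$, these terms add up to zero.
\end{proof}

\subsection{Chains}
We now write out the solution of the recursion. A \emph{chain} $c$ is a sequence
$$1=H_0\subsetneq H_1\subsetneq\dots\subsetneq H_k,\qquad k\ge0,$$
in $\cH$. In sums over chains, $H_k$ runs through representatives of $G$-conjugacy classes, and each $H_{i-1}$ through representatives of $H_i$-conjugacy classes in $H_i$. We set $H_{k+1}=G$; it may equal $H_k$.

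For $1\le i\le k+1$, let $\Delta_i=N_{H_i}(H_{i-1})/H_{i-1}\subset\Gamma_{H_{i-1}}$, and let $\fa_i$ be the Lie algebra of a maximal torus of $\Delta_i$. As a subalgebra of $\fg$, it lies in $\fh_i$ and commutes with $H_{i-1}$. The abelian algebra $\fa_1\oplus\dots\oplus\fa_{k+1}\oplus\mathfrak t$ therefore acts on
\begin{align*}
V_j&=V^{H_{j-1}}/V^{H_j}\quad(j\le k), & V_{k+1}&=V^{H_k},\\
\fm_{ij}&=(\fh_i/\fh_{i-1})^{H_{j-1}}\big/(\fh_i/\fh_{i-1})^{H_j}\quad(j<i), & \fm_{ii}&=(\fh_i/\fh_{i-1})^{H_{i-1}} .
\end{align*}
Put $u_j=t_j+\dots+t_k$ and $u_{k+1}=0$. With products taken over weights, counted with multiplicity, define
\begin{multline}\label{Phi}
\Phi_c=\prod_{j=1}^{k+1}\frac{\varpi_{\Delta_j}\prod_{\alpha\in\fm_{jj}}(\hbar-\alpha+2u_j)}{\prod_{\rho\in V_j}(\rho+u_j)}\\
\times\prod_{1\le j<i\le k+1}\ \prod_{\alpha\in\fm_{ij}}(\alpha+u_j-u_i)(\hbar-\alpha+u_j+u_i).
\end{multline}

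\begin{theorem}\label{main}
Let $K$ be any compact Lie group, $V$ any quaternionic unitary representation of $K$, and $\zeta\in(\mathfrak k^*)^K$. For every set $\cH$ as in section \ref{sec:stab} and every generic choice of the $\theta_H$, the integral \eqref{vol} converges and
$$\vol(X^\circ)=\sum_{c}(-1)^k\,\cR_{\Delta_{k+1}}\CT_{t_k}\cR_{\Delta_k}\cdots\CT_{t_1}\cR_{\Delta_1}\bigl(e^\zeta\,\Phi_c\bigr).$$
The sum is finite, and the chain with $k=0$ contributes the residue \eqref{martens}.
\end{theorem}

\begin{proof}
By lemma \ref{step} and proposition \ref{inv}, $\Lambda(V^{ss})=\Lambda(\widetilde M)$. For $H\ne1$ the section $s$ of $E_H$ has no zeros on $\widetilde M^H$, so the term of $H$ in $\Lambda(\widetilde M)$ vanishes. The term of $H=1$ is $\int_{\widetilde X}e^\zeta$, because $s$ is transverse. By proposition \ref{analytic} it equals $\vol(X^\circ)$.

By (L2), $(V^{ss})^H$ is the $\zeta$-semistable locus of $\Gamma_H$ in $V^H$. We apply lemma \ref{cut}(a) to it, and we may set $t=0$ because $T$ contains the scalars. This gives
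\begin{equation}\label{short}
\vol(X^\circ)=\sum_{(H)\subset\cH}\cR_{\Gamma_H}\left(\frac{e^\zeta\,\varpi_{\Gamma_H}\;e\bigl(\C_\hbar\otimes(\operatorname{Lie}\Gamma_H)^*\bigr)}{e(V^H)}\;C_H(S_H,\C_\hbar)\right),
\end{equation}
where $S_H=(V-\fg/\fh-\C_\hbar\otimes(\fg/\fh)^*)^{\mov}$.

Now take $H=H_k$ and substitute \eqref{rec} repeatedly. The step from $H_i$ to $H_{i-1}$ introduces the operator $-\CT_{t_i}\cR_{\Delta_i}$. It adds $t_i$ to all weights of the current virtual bundle, and it changes $c_1(L)$ to $\hbar+2u_i$. The $H_{i-1}$-fixed part of that bundle goes into the Euler class in the denominator. The step also subtracts new weights $\alpha$ and $\hbar+2u_i-\alpha$, for $\alpha$ in the moving part of $\fh_i/\fh_{i-1}$.

A weight of $V_j$ thus reaches the denominator at step $j$, shifted by $u_j$. A weight of $\fm_{ij}$ with $j<i$ reaches the numerator at step $j$, after a further shift by $u_j-u_i$. Together with the factors $\varpi_{\Delta_j}e(L\otimes\fm_{jj}^*)$, this gives \eqref{Phi}.
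\end{proof}

\subsection{When one residue suffices}
For a connected stabilizer $R$, let $X_{[R]}\subset X$ be the locus where the connected stabilizer is conjugate to $R$. It is open in the orbifold part of the hyper-K\"ahler quotient of $V^R$ by the compact form of $\Gamma_R$. Its dimension is
$$d_R=\dim V^R-2\dim\Gamma_R .$$
With $S_R$ as in \eqref{short} we have $2\dim R-\rk S_R=d_R-d$.

\begin{corollary}\label{single}
\begin{itemize}
\item[(a)] If $d_R<d$ for every connected stabilizer $R\neq1$, then $I=\vol(X^\circ)$.
\item[(b)] If $\dim X\le d$, then
$$I=\sum_{(R):\,d_R=d}m_R\vol(X_{[R]}),\qquad m_R=\cR_R\frac{\varpi_R\prod_{\alpha\in\fr}(2-\alpha)}{\prod_{\rho\in S_R}(1+\rho)}\in\mathbb{Q},$$
where $\alpha$ and $\rho$ are weights of $R$ alone.
\end{itemize}
\end{corollary}

\begin{proof}
Part (a) follows from \eqref{short} and \eqref{deg}, with $\cH$ as small as possible.

For (b), follow the term $H=1$ of \eqref{Lambda} through the blow-ups. By the proof of proposition \ref{inv}, the blow-up for $R$ lowers it by $\int_{[Z^R/\Gamma_R]}e^\zeta\phi_1$. The class $\phi_1$ is a homogeneous polynomial of degree $d_R-d$ in the Chern roots and $c_1(L)$. It is zero if $d_R<d$. If $d_R=d$ it is constant, and setting these variables to zero gives $m_R$. By lemma \ref{step}, $X_{[R]}$ is dense and open in $[Z^R/\Gamma_R]$. Proposition \ref{analytic}, for $\Gamma_R$ acting on $V^R$, shows that $\int_{[Z^R/\Gamma_R]}e^\zeta=\vol(X_{[R]})$.
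\end{proof}

\subsection{The other strata}
Let $J\subset K$ be the full stabilizer of a point of $\mu_\R^{-1}(\zeta)\cap\mu_\C^{-1}(0)$. The orbit type stratum $X_{(J)}$ is a hyper-K\"ahler manifold \cite{DS}. Let $Y_J$ be the hyper-K\"ahler quotient of $V^J$ by $N_K(J)/J$ at level $\zeta$. Then $X_{(J)}$ is open in $Y_J^\circ$, and we write $d_J$ for their common dimension. Theorem \ref{main} computes $\vol(Y_J^\circ)$. For a second stabilizer $J'$ put
$$n(J,J')=\sum_y\frac{1}{|\operatorname{Stab}(y)|}.$$
The sum is over the finitely many orbits of $N_K(J)/J$ on $(K/J')^J$, and $1/\infty=0$.

\begin{theorem}\label{strata}
The equivariant Liouville volume of any orbit type stratum is
$$\vol(X_{(J)})=\sum(-1)^l\,n(J_0,J_1)\cdots n(J_{l-1},J_l)\,\vol(Y^\circ_{J_l}).$$
The sum is over the strictly increasing sequences $(J)=(J_0)<\dots<(J_l)$, $l\ge0$, of conjugacy classes of stabilizers with $d_{J_i}=d_J$.
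\end{theorem}

\begin{proof}
On $V^J$ the moment maps of $K$ and of $N_K(J)/J$ agree. The part of the level set above $X_{(J')}$ is a bundle with fibre $K/J'$, and its $J$-fixed locus has fibre $(K/J')^J$. Hence the part of $Y_J^\circ$ above $X_{(J')}$ is an orbifold cover of degree $n(J,J')$, compatible with $\omega$ and $\mu_T$. It has measure zero in $Y_J^\circ$ unless $d_{J'}=d_J$. Therefore
$$\vol(Y_J^\circ)=\sum_{(J')\ge(J),\ d_{J'}=d_J}n(J,J')\vol(X_{(J')}).$$
Since $n(J,J)=1$, this system is unitriangular, and the stated formula is its solution.
\end{proof}

\section{Excess components and instanton counting}\label{sec:five}

\subsection{A component of excess dimension}
Let $K=SU(3)$ act on pairs $(a,b)$ of $3\times3$ matrices by $(ga,bg^{-1})$. Let $T$ be the scalars, with weight $h$. Here $d=2$, and the complex moment map equation says that $ab$ is a scalar matrix $z$. The closure of $X^\circ$ is the surface $\det a\,\det b=z^3$. This is $\C^2/\mathbb Z_3$, of volume $1/(3h^2)$. There is also a stratum of dimension $4$ with stabilizer $SU(2)$, on which $a$ and $b$ have rank one. The only other stratum is the origin, and its counterterm vanishes by \eqref{deg}.

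Three poles contribute to $I$. For a suitable chamber they lie at $(-h,0,h)$, $(-h,-h,2h)$ and $(-2h,h,h)$, and they give
$$I=\frac16\Bigl(\frac94-\frac{23}4-\frac{23}4\Bigr)\frac1{h^2}=-\frac{37}{24h^2}.$$

For $H=SL_2$ use the coordinates $(x-\frac y2,-x-\frac y2,y)$. Then $\Gamma_H=\C^*$ has coordinate $y$. Put $u=h+t$. The weights of $S_H[t]$ are $u\pm x+m$, where $m$ takes each value $\pm\frac y2$ with multiplicity $3$ and each value $\pm h\pm\frac{3y}2$ with multiplicity $-1$. Thus $\sum m=0$ and $\sum m^2=-4h^2-\frac{15}2y^2$. Expanding at $u=\infty$, we find
\begin{align*}
C_H&=-\CT_t\frac12\Res_x\frac{-32\,u\,x^2(u^2-x^2)}{\prod_m\bigl((u+m)^2-x^2\bigr)}\\
&=\CT_t\Bigl(8u^2+2\sum m^2+O(u^{-1})\Bigr)=-15y^2 .
\end{align*}
Formula \eqref{short} now gives the correct value:
$$\vol(X^\circ)=-\frac{37}{24h^2}+\Res_{y=-h}\frac{2h\,(-15y^2)}{(h^2-y^2)^3}=-\frac{37}{24h^2}+\frac{15}{8h^2}=\frac1{3h^2}.$$

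\subsection{Orthogonal instantons}
For the gauge group $SO(N)$ the ADHM data are
$$K=Sp(c),\qquad V=\C^2\otimes\Lambda^2\C^{2c}\ \oplus\ \C^N\otimes\C^{2c},\qquad d=2c(N-2).$$
The torus acts on $\C^2$ with weights $\epsilon_1,\epsilon_2$. Write $I_c$ for the residue \eqref{martens} and $X_c^\circ$ for the moduli space of framed instantons. The quotient is the union of the sets $X^\circ_{c-j}\times\Sym^j\C^2$, and a point of multiplicity $m$ contributes a factor $Sp(m)$ to the stabilizer; see \cite{C1,C2}. These sets have dimension at most $d-2j(N-3)$. For $N\ge4$, corollary \ref{single}(a) therefore confirms that $I_c=\vol(X_c^\circ)$.

For $N=3$ the strata with $j$ distinct points have dimension $d$. They have $R=SL_2^j$, and $S_R$ contains one copy of $\C^2\otimes\C^3$ for each factor. By section \ref{basic}, $m_R=4^j$. The volume of $\Sym^j\C^2$ is $1/(j!(\epsilon_1\epsilon_2)^j)$, so corollary \ref{single}(b) gives
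$$\sum_cq^c\vol(X_c^\circ)=\exp\Bigl(-\frac{4q}{\epsilon_1\epsilon_2}\Bigr)\sum_cq^cI_c .$$
This is the correction needed in the $SO(3)$ case of the formula in \cite{M}. The number $4$ agrees with the length of the fat point in Choy's description of these quotients \cite[Theorem 1.1]{C2}.

\appendix
\section{Proof of proposition \ref{analytic}}\label{app}

\begin{proof}
Write $\widetilde X=[\widetilde Z/G]$. It suffices to treat $\xi=\tau\xi_0$, where $\tau>0$ and $\xi_0$ generates a circle with positive weights on $V$. Such $\xi$ are dense, and the integrand of \eqref{vol} is convex in $\xi$, so dominated convergence gives the general case.

The function $\mu=\langle\mu_T,\xi_0\rangle$ is continuous, proper and non-negative on $V^{ss}\git G=\mu_\R^{-1}(\zeta)/K$, and we pull it back to $\widetilde X$. Let $\eta$ be the equivariant parameter of the circle. If $(x,\xi_0)\in\mathfrak k\oplus\mathfrak t$ annihilates $v\in\mu_\R^{-1}(\zeta)$, then $\zeta(x)+\mu(v)=0$. So the class $\zeta$ restricts to $-\mu(F)\eta$ at the points of a fixed component $F\subset\widetilde X$. This settles the case $d=0$.

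Suppose $d>0$. The circle rescales the complex symplectic form, so it acts non-trivially on each component. Hence, with $\nu_F$ the normal bundle,
\begin{equation}\label{fixed}
\int_F\frac{e^\zeta}{e(\nu_F)}=e^{-\mu(F)\eta}\sum_{n\ge1}a_{F,n}\,\eta^{-n}.
\end{equation}

Let $r$ differ from the finitely many values of $\mu$ on the fixed locus of the circle in $V^{ss}\git G$. The complexified circle acts properly on the union of its orbits in $V^{ss}\git G$ that meet $\mu=r$, with projective quotient. The preimage of this union in $\widetilde X$ therefore has a compact quotient orbifold $\widetilde X_r$. The K\"ahler reduction $(X'_r,\omega_r)$ of $X'$ is Zariski open and dense in $\widetilde X_r$. By Fubini's theorem,
\begin{equation}\label{fubini}
\vol(X')=\int_\R e^{-\tau r}\delta(r)\,dr,\qquad\delta(r)=\int_{X'_r}e^{\omega_r/2\pi}.
\end{equation}

We claim that $\delta(r)=\int_{\widetilde X_r}e^{\zeta+r\eta}$. Near any point of $V\git_{(\zeta,r)}(G\times\C^*)$ there are non-vanishing semi-invariant polynomials $f_l$, of weights $\chi_l$, and real numbers $c_l$ with $\sum c_l\chi_l=(\zeta,r)$. Consider
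$$\varphi(v)=\tfrac12|v|^2-\sum_lc_l\log|f_l(v)|^2 .$$
This is an invariant K\"ahler potential, and its critical points along the complex orbits form the level set of $(\zeta,r)$. Its restriction to that level set descends to a continuous function on the quotient, and $\omega_r=i\partial\bar\partial\varphi$ on $X_r'$ \cite{HKLR}. These functions are the local weights of a continuous metric on the real combination of line bundles with class $\zeta+r\eta$.

Pull them back to a resolution of the variety underlying $\widetilde X_r$. They are continuous, and plurisubharmonic off a proper analytic subset, so they are plurisubharmonic everywhere. By Bedford and Taylor \cite{BT}, the Monge--Amp\`ere measure of a locally bounded plurisubharmonic function gives no mass to proper analytic subsets. By Stokes' theorem, its total mass here is the top self-intersection of the class. This proves the claim.

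Kalkman's formula \cite{Ka} is localization on the cut of $\widetilde X$ at $r$ \cite{Le}. Together with \eqref{fixed} it gives
$$\delta(r)=\sum_{\mu(F)<r}\Res_{\eta=0}\int_F\frac{e^{\zeta+r\eta}}{e(\nu_F)}=\sum_{\mu(F)<r}\ \sum_{n\ge1}a_{F,n}\frac{(r-\mu(F))^{n-1}}{(n-1)!}.$$
Substituting in \eqref{fubini}, we obtain $\sum_Fe^{-\tau\mu(F)}\sum_na_{F,n}\tau^{-n}$. By \eqref{fixed} this is the value of $\int_{\widetilde X}e^\zeta$ at $\xi$.
\end{proof}

\end{document}
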